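\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,tikz}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\eps}{\varepsilon}
\newcommand{\go}[1]{\xrightarrow{\,#1\,}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Fulek--Pach bounds for thrackles without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t(n)$ be the largest number of edges in a thrackle with $n$ vertices.
Fulek and Pach reduced the inequality $t(n)\le(1+\eps)n$ to a finite check,
and used a computer search to obtain $t(n)\le\frac{167}{117}n$. We prove their
reduction, with smaller constants, by a single count. We then replace the
search by a direct argument, which gives $t(n)\le\frac{24}{17}n<1.412n$.
\end{abstract}

\section{Introduction}

A drawing of a simple graph in the plane is a \emph{thrackle} if any two edges
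have exactly one point in common, either an endpoint or a proper crossing. A
graph with such a drawing is \emph{thrackleable}. Conway conjectured that the
maximum number $t(n)$ of edges in a thrackle with $n$ vertices is at most $n$;
see \cite{Woodall}. Lov\'asz, Pach and Szegedy \cite{LPS} gave a linear bound,
and Cairns and Nikolayevsky \cite{CN00} lowered it to $\frac32(n-1)$. Fulek
and Pach \cite{FP11} reached $\frac{167}{117}n$. Later improvements include
those of Goddyn and Xu \cite{GX}, Fulek and Pach \cite{FP19}, Simon
\cite{Simon}, and Filkovi\'c \cite{Fil}, whose constant is $\frac54$. As far as
we know, every previous proof of a constant below $\frac32$ depends on a
computer search.

The purpose of this note is to derive the bounds of \cite{FP11} by short
arguments that can be checked by hand. Following that paper, let the
\emph{dumbbell} $\DB(c',c'',l)$ consist of two cycles of lengths $c'$ and
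$c''$ that are joined by a path of length $l$ if $l>0$, share one vertex if
$l=0$, and share a path of length $-l$ if $l<0$.

\begin{theorem}\label{thm:main}
Let $c\ge6$ be even and let $l\ge-1$. Suppose that no $\DB(c',c'',l')$ with
even $6\le c',c''\le c$ and $-c'/2\le l'\le l$ is thrackleable. Put
$r=\max(0,\lfloor l/2\rfloor)$. Then, for every $n$,
\[
t(n)\le\sigma\cdot(n+3),\qquad\text{where}\quad
\sigma=1+\frac2c+\frac{(c+2)(c-4)}{c\,(cr+5c+4r+4)}.
\]
\end{theorem}

Theorem 1 of \cite{FP11} states, under the same hypothesis, that
$t(n)\le\tau(c,l)n$ as $n$ tends to infinity, where
\[
\tau(c,l)=
\begin{cases}
\dfrac{47c^2+116c+80}{35c^2+68c+32}&\text{if } l=-1,\\[3mm]
1+\dfrac{2c^2r+4cr^2+22cr+7c^2+22c+8r^2+24r+16}
{2c^2r^2+14c^2r+4cr^2+16cr+24c^2+12c}&\text{if } l\ge0.
\end{cases}
\]
We will see that $\sigma<\tau(c,l)$ in all cases, so Theorem~\ref{thm:main}
implies this statement. Our second result implies the bound
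$\frac{167}{117}n$, and its proof uses no computer.

\begin{theorem}\label{thm:bound}
For every $n$, we have $t(n)\le\frac{24}{17}n$.
\end{theorem}

The proof in \cite{FP11} counts short faces of a plane graph by giving them
disjoint neighborhoods, and we keep this idea. For nonbipartite graphs, that
proof doubles a shortest odd cycle, balances two estimates that depend on its
length, and treats separately the graphs that are not $2$-connected. Here
these steps are replaced by the splitting of at most two vertices. Like Goddyn
and Xu \cite{GX}, we work with an embedding of the whole graph in a surface.

Section~\ref{sec:prelim} constructs this embedding, and Section~\ref{sec:main}
proves Theorem~\ref{thm:main}. In Section~\ref{sec:hex} we study thrackled
hexagons, prove Theorem~\ref{thm:bound}, and recover the approximation
algorithm of \cite{FP11} (Theorem~\ref{thm:alg}). The only tools that we assume
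are the Jordan curve theorem and mod $2$ intersection numbers on closed
surfaces.

\section{Vertex splitting and preliminaries}\label{sec:prelim}

We regard thrackles as drawn on the sphere, with no three edges through one
crossing. Paths are written as sequences of edges.

In a path $xyz$, the edges $x$ and $z$ cross. The edge $y$, together with the
parts of $x$ and $z$ between $y$ and the crossing, is a simple closed curve,
the \emph{loop} of the path. The remaining parts of $x$ and $z$, their
\emph{tails}, lie on one side of the loop. The other side is its
\emph{inside}, an open set denoted by $L(xyz)$. It follows that \emph{a
thrackle has no $4$-cycle}: the fourth edge would join the ends of the tails
and cross the loop just once.

Given a thrackle $G$, thicken the vertices to small disks and the edges to thin
bands, which pass over one another at the crossings. Give every band a
half-twist, and cap every boundary component with a disk. We obtain a closed
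surface $\Sigma$, possibly disconnected, in which $G$ is embedded with the same
cyclic order of edges at each vertex. By the \emph{faces} of $G$ we mean the
faces of this embedding.

The next lemma is a form of the embedding theorems in \cite{LPS,CN09}. The use
of intersection numbers for this purpose goes back to \cite{CN00}. We identify
elements of the cycle space of $G$ with sets of edges.

\begin{lemma}\label{lem:surface}
The mod $2$ intersection number in $\Sigma$ of two elements $C,D$ of the cycle
space is $|C||D|$. Consequently, every face has even length, and every element
of even size is a sum of face boundaries.
\end{lemma}

\begin{proof}
By bilinearity, we may assume that $C$ and $D$ are cycles. Represent them by
curves that are parallel in their common bands and cross $i$ times in the
vertex disks. Before the twisting, these curves lie on the sphere and cross
$i+d$ times, where $d$ counts the pairs of disjoint edges in $C\times D$. Hence
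$i\equiv d \pmod 2$. The number of pairs of distinct adjacent edges in
$C\times D$ is $\sum_v\deg_C(v)\deg_D(v)-2|C\cap D|$, which is even. Thus
$d\equiv|C||D|+|C\cap D|$. The twisting adds one crossing in each common band,
so the intersection number in $\Sigma$ is $i+|C\cap D|\equiv|C||D|$.

A face boundary has intersection number $0$ with every cycle, so its length is
even if $G$ has an odd cycle. If $G$ has none, this is trivial. An element of
even size has intersection number $0$ with all of $H_1(\Sigma;\mathbb Z_2)$.
Since the intersection form is nondegenerate, it is a sum of face boundaries.
\end{proof}

Divide the edges at a vertex $v$ into two intervals of their cyclic order. To
\emph{split} $v$, gather each interval into a thin bundle near $v$, let the two
bundles cross once, and end each at a new vertex of its own. The result is
again a thrackle. A local move of this kind is also part of Conway's doubling;
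see \cite{FP11,MN}.

\begin{lemma}\label{lem:split}
Suppose that the boundaries of two faces $F,F'$, possibly equal, together
contain an odd cycle. By splitting at most two vertices, we can turn $G$ into a
bipartite thrackle in which the boundaries of all the other faces are still
closed walks.
\end{lemma}

\begin{proof}
Color the vertices along each of the two boundary walks alternately. Either one
of these colorings is inconsistent, or the two cannot be made to agree. So
there is an odd closed walk $W$ that is either a part of one boundary, from $u$
to $u$, or a part of $\partial F$ from $u$ to $v\ne u$ followed by a part of
$\partial F'$ from $v$ to $u$. Push each part into its face, keeping its ends
fixed. This gives a closed curve $\Gamma$, homotopic to $W$, that meets $G$
only at $u$, or only at $u$ and $v$. Split these vertices as $\Gamma$ divides
their edges. A cycle of the new thrackle is a closed walk in $G$ that can be
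pushed off $\Gamma$. As $W$ is odd, this walk is even by
Lemma~\ref{lem:surface}. The splitting cuts only corners of $F$ and $F'$.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $Z,Z'$ be distinct cycles of length at most $c$ in a thrackle. If they have
at least two common vertices and their union is bipartite, then the union
contains some $\DB(c',c'',l')$ with even $6\le c',c''\le c$ and
$-c'/2\le l'\le-1$.
\end{lemma}

\begin{proof}
The edges of $Z'$ outside $Z$ form paths that meet $Z$ only at their two ends.
Let $P$ be a shortest such path. If it is the only one, then
$Z'\subseteq Z\cup P$. Otherwise $|P|\le c/2$, and $P$ forms a cycle of length
at most $c$ with an arc of $Z$. In either case, two of the three cycles in
$Z\cup P$ have length at most $c$. Let $p_1\le p_2\le p_3$ be the lengths of
the three paths between the ends of $P$. Then
$Z\cup P=\DB(p_1+p_2,p_1+p_3,-p_1)$ is the required dumbbell.
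\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $G$ be a thrackle with $n$ vertices and $m$ edges. We show that
$m\le\sigma(n+1)$ if the boundaries of any two faces have a bipartite union.
This suffices, because otherwise Lemma~\ref{lem:split} gives a bipartite
thrackle with $m$ edges and at most $n+2$ vertices.

Let $G$ have $k$ components and $b$ bridges. Decompose the mod $2$ boundary of
each face into edge-disjoint cycles, and let $\mathcal C$ be the set of all
cycles obtained. They are even, and any two have a bipartite union. Every edge
lies in at most two of them, and a bridge lies in none. By
Lemma~\ref{lem:surface}, they span a subspace of codimension at most $1$ in the
cycle space, so $|\mathcal C|\ge m-n+k-1$. Call a member of $\mathcal C$
\emph{short} if its length is at most $c$, and let $s$ be the number of short
members. These have length at least $6$, and the others have length at least
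$c+2$. Therefore
\begin{equation}\label{eq:count}
(c+2)(m-n+k-1)\le 2(m-b)+(c-4)s.
\end{equation}

By Lemma~\ref{lem:theta} and the hypothesis, short cycles are edge-disjoint
and at distance greater than $l$ from one another. Give weight $1+4/c$ to each
bridge and weight $1$ to every other edge. Let $Z$ be a short cycle that is not
the only one in its component. For $j=1,\dots,r$, the edges between the
vertices at distance $j-1$ from $Z$ and those at distance $j$ form a nonempty
cut. This cut is a bridge or has at least two edges, so it weighs at least
$1+4/c$. Together, $Z$ and its $r$ cuts weigh at least
\[
\kappa=6+r(1+4/c).
\]
These edge sets are disjoint for different $Z$, so $\kappa(s-k)\le m+4b/c$.
Substitute this in \eqref{eq:count}. The terms with $b$ and $k$ can be dropped,
since $4(c-4)/(c\kappa)<2$ and $c-4<c+2$. What remains is
\[
(c+2)(m-n-1)\le\Bigl(2+\frac{c-4}{\kappa}\Bigr)m,
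\]
which is the inequality $m\le\sigma(n+1)$. \qed

\medskip
Finally, we compare the constants. For $l=-1$ we have
$\tau(c,l)-\sigma=(c-4)/(7c+8)>0$. For $l\ge0$,
\[
\tau(c,l)-\sigma=
\frac{(c-4)\bigl(2cr^2+(3c^2+4c-16)r+11c^2-22c-16\bigr)}
{2c(r+3)(cr+2r+4c+2)(cr+5c+4r+4)}>0 .
\]

\section{An upper bound without a computer}\label{sec:hex}

Theorem~\ref{thm:bound} rests on the following lemma. The case $k=3$ is due to
Lov\'asz, Pach and Szegedy \cite[Theorem 5.1]{LPS}. The other two were
established by computer in \cite{FP11}.

\begin{lemma}\label{lem:two}
The dumbbells $\DB(6,6,-k)$, $k=1,2,3$, are not thrackleable.
\end{lemma}

We will show that the two hexagons run side by side at one end of their common
path, so that this path can be made longer. Repeating this produces a
$4$-cycle. We first describe how paths and hexagons can be drawn.

The set $L(xyz)$ lies on the left or on the right of the directed path $xyz$.
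It lies on the side of $z$ from which $x$ arrives, when $x$ is followed away
from $y$. In particular:
\begin{itemize}
\item[$(*)$] If $syz$ is another path and $s$ crosses $z$ on the loop of $xyz$,
then $L(syz)$ and $L(xyz)$ lie on the same side of $y$ if and only if $s$,
leaving $y$, starts inside $L(xyz)$.
\end{itemize}

In a directed path or cycle we write $e_i=v_iv_{i+1}$. Call $e_1e_2e_3e_4$
\emph{forward} if $e_1$ meets $e_4$ before $e_3$. Call it \emph{backward} if
its reverse is forward, that is, if $e_4$ meets $e_2$ before $e_1$. Otherwise
call it \emph{neutral}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1,font=\small]
\foreach \d in {0,6.5}{
 \begin{scope}[xshift=\d cm]
 \draw (2.5,2.5)--(0,0)--(3,0)--(0.9,2.1);
 \fill (2.5,2.5) circle (1.5pt) node[right]{$v_1$};
 \fill (0,0) circle (1.5pt) node[left]{$v_2$};
 \fill (3,0) circle (1.5pt) node[below]{$v_3$};
 \fill (0.9,2.1) circle (1.5pt) node[left]{$v_4$};
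 \end{scope}}
\draw[rounded corners] (0.9,2.1)--(3.6,2.1)--(3.6,-0.6)--(1.5,-0.6)--(1.5,0.5);
\fill (1.5,0.5) circle (1.5pt) node[above]{$v_5$};
\node at (0.9,0.35){$I$}; \node at (1.5,1.87){$W$};
\node at (2.9,1.1){$U$}; \node at (0.1,1.2){$O$};
\draw (7.4,2.1)--(7.4,-0.6);
\fill (7.4,-0.6) circle (1.5pt) node[right]{$v_5$};
\end{tikzpicture}
\caption{A forward path and a neutral path.}\label{fig:paths}
\end{figure}

\begin{lemma}\label{lem:path}
\begin{enumerate}[(i)]
\item If $e_1e_2e_3e_4$ is forward, then $e_4$ meets $e_1$ before $e_2$, and
$L(e_1e_2e_3)$ and $L(e_2e_3e_4)$ lie on opposite sides of the path. If it is
neutral, they lie on the same side, and $e_4$ cuts $L(e_1e_2e_3)$ into a
triangle with corner $v_2$ and a quadrilateral contained in $L(e_2e_3e_4)$.
\item If $e_1e_2e_3e_4e_5$ is a path and $e_1e_2e_3e_4$ is forward, then $e_5$
meets $e_2$ before $e_3$. Hence $e_2e_3e_4e_5$ is forward too, provided that
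its two loops lie on opposite sides.
\end{enumerate}
\end{lemma}

\begin{proof}
The edge $e_4$ starts outside $I=L(e_1e_2e_3)$. In the neutral case, it enters
$I$ through $e_1$ and leaves through $e_2$. In the forward case, it crosses the
tail of $e_1$ and then enters $I$ through $e_2$. It must reach that tail from
the angle between the two tails, or else it cuts itself off from $e_2$. So the
drawings are those of Figure~\ref{fig:paths}, and (i) follows.

The forward drawing has four regions: $I$, a triangle $W$ with corner $v_4$, a
quadrilateral $U$ with corner $v_3$, and the rest $O$. The edge $e_5$ starts in
$I$. If it meets $e_1,e_3$ first, or $e_3,e_1$ first, it passes through $O$ or
$U$ into $W$, which has no side on $e_2$. If it meets $e_3,e_2$ first, it
returns through $U$ to the part of $I$ at $v_3$. The end of $e_4$ and the
beginning of $e_5$ separate this part from $e_1$. So $e_5$ meets $e_2$ before
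$e_3$, and $e_2e_3e_4e_5$ is not backward.
\end{proof}

The next lemma is essentially \cite[Lemma 5.2]{LPS}. Indices are taken
modulo $6$.

\begin{lemma}\label{lem:hexagon}
A thrackled hexagon can be directed so that the first crossing on each $e_i$ is
the one with $e_{i+3}$. All its paths of four edges are then forward.
\end{lemma}

\begin{proof}
Let $\pi_i(j)\in\{1,2,3\}$ be the position along $e_i$ of its crossing with
$e_j$. The three edges outside $e_ie_{i+1}e_{i+2}$ join the ends of its tails,
so they cross its loop an even number of times. This number is
$(3-\pi_i(i+2))+3+(\pi_{i+2}(i)-1)$. Hence the crossing of $e_i$ and $e_{i+2}$
is the middle one on exactly one of these two edges. The six crossings of this
kind take up all six middle positions, so $e_{i+3}$ comes first or last on
$e_i$. Choose the direction so that $e_4$ comes first on $e_1$. By parts (i)
and (ii) of Lemma~\ref{lem:path}, the property of meeting the opposite edge
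first passes from $e_i$ to $e_{i+3}$ and to $e_{i+4}$. So all edges have it.
\end{proof}

This essentially determines the drawing of a hexagon $C$. The edges
$e_1,e_3,e_5$ form a triangle whose sides are not crossed. The rest of the
drawing is connected, so this triangle bounds a region. Shrink it to a point
$N$, where the three edges now cross. Likewise, shrink the triangle of
$e_2,e_4,e_6$ to a point $S$. We call these two triangles \emph{polar}.

Each $e_i$ now runs from $v_i$ to its crossing $p_i=p_{i+3}$ with $e_{i+3}$,
then through a pole, and then to $v_{i+1}$. The middle parts of the edges form
three meridians from $N$ to $S$, through $p_1,p_2,p_3$. The edge $e_{i-1}$
leaves its pole opposite to the meridian through $p_{i-1}$, so $v_i$ lies
between the other two. We arrive at Figure~\ref{fig:hex}. Its regions are six
triangles $T_i$, with corner $v_i$ and sides on $e_{i-1},e_i,e_{i+3}$, and
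three regions $Q_1,Q_2,Q_3$. The sides of each $Q_j$, in cyclic order, and the
triangles behind them are
\[
\begin{array}{lllll}
Q_1: & e_6,e_1\ (T_1), & e_4,e_3\ (T_4), & e_5\ (T_2), & e_2\ (T_5);\\
Q_2: & e_1,e_2\ (T_2), & e_5,e_4\ (T_5), & e_6\ (T_3), & e_3\ (T_6);\\
Q_3: & e_2,e_3\ (T_3), & e_6,e_5\ (T_6), & e_1\ (T_4), & e_4\ (T_1).
\end{array}
\]
We also write $T_i$ for the corresponding triangle in the original drawing. It
has no vertex of $C$ in its interior.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.25,font=\small]
\draw[dotted] (0,2)--(9,2) node[right]{$N$};
\draw[dotted] (0,-2)--(9,-2) node[right]{$S$};
\foreach \x/\up/\dn in {0/1/4,3/5/2,6/3/6,9/1/4}{
 \draw (\x,-2)--(\x,2);
 \node[left] at (\x,1.2){$e_{\up}$};
 \node[left] at (\x,-1.2){$e_{\dn}$};}
\foreach \x/\j/\ua/\ub/\da/\db in {0/1/4/3/1/6,3/2/2/1/5/4,6/3/6/5/3/2}{
 \begin{scope}[xshift=\x cm]
 \draw (1.4,2)--(1.4,0.9)--(0,0)--(1.4,-0.9)--(1.4,-2);
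 \fill (1.4,0.9) circle (1.5pt) node[right]{$v_{\ua}$};
 \fill (1.4,-0.9) circle (1.5pt) node[right]{$v_{\da}$};
 \node at (1,0.35){$e_{\ua}$}; \node at (1,-0.35){$e_{\da}$};
 \node[right] at (1.4,1.55){$e_{\ub}$};
 \node[right] at (1.4,-1.55){$e_{\db}$};
 \node at (0.7,1.3){$T_{\ua}$}; \node at (0.7,-1.3){$T_{\da}$};
 \node at (2.2,0){$Q_{\j}$};
 \end{scope}}
\end{tikzpicture}
\caption{A thrackled hexagon. The left and right borders are identified, and
the dotted lines are the poles.}\label{fig:hex}
\end{figure}

A \emph{spur} of $C$ is an edge with exactly one endpoint on $C$. We follow it
from that endpoint.

\begin{lemma}\label{lem:spur}
Let $s$ be a spur at $v_1$.
\begin{enumerate}[(i)]
\item Let $xyz$ be either $e_6e_1e_2$ or $e_1e_6e_5$. If $s$ crosses the tail
of $z$, then $L(syz)$ and $L(xyz)$ lie on the same side of $y$.
\item If $s$ meets $e_2$ before $e_3$, then $L(e_5e_6s)$ contains no vertex of
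$C$, and $e_1$ starts outside it. If, moreover, $s$ starts outside
$L(e_6e_1e_2)$, then $s$ crosses $e_5$ into $T_6$ and ends there.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s$ passes through a polar triangle, slide it over the corner between the
two sides that it crosses. This affects none of the claims. The spur starts in
$T_1$ or $Q_1$ and crosses each of $e_2,e_3,e_4,e_5$ once. The table leaves the
following routes:
\[
\begin{array}{ll}
\alpha: & T_1\go4 Q_3\go2 T_3\go3 Q_3\go5 T_6,\\
\beta: & T_1\go4 Q_3\go5 T_6\go3 Q_2\go2 T_2,\\
\gamma: & Q_1\go4 T_4\go3 Q_1,\ \text{then}\ \go5 T_2\go2 Q_2\
          \text{or}\ \go2 T_5\go5 Q_2,\\
\delta: & Q_1\go2 T_5\go4 Q_2\go3 T_6\go5 Q_3.
\end{array}
\]
Indeed, the other beginnings are $4,3,2$ from $T_1$, and $3,4$ or $2,5$ or
$5,2$ or $2,4,5$ from $Q_1$. In the first two, $s$ returns to a part of $Q_3$
or $Q_1$ that it has already cut off from $e_5$. In the last three, its third
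crossing takes it into $T_5$ or $T_6$, which has no side on the remaining edge.

A polar triangle can be entered from $T_i$ only across $e_{i+1}$, and from
$Q_j$ only across $e_j$ or $e_{j+3}$. So the only further possibility is that
the last step of $\beta$ enters the polar triangle at $S$. If that triangle
borders $Q_2$, then $e_2$ meets $e_4$ before $e_6$, and this step still crosses
$e_2$ on the loop of $e_6e_1e_2$.

(i) The tail of $e_2$ runs from $S$ to $v_3$. Only $\alpha$ crosses it. It does
so from the side of $Q_3$, as does $e_6$ when followed from $v_1$. The tail of
$e_5$ runs from $v_5$ to $N$. Only $\gamma$ crosses it. It does so from the
side of $Q_1$ and $T_5$, as does $e_1$.

(ii) The route is $\alpha$ or $\delta$. These run alongside $e_6$, on its two
sides, and $L(e_5e_6s)$ is the strip between $s$ and $e_6$. This strip contains
no vertex of $C$ and avoids the beginning of $e_1$. The corner of
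$L(e_6e_1e_2)$ at $v_1$ is $Q_1$, so a spur starting outside it takes the
route $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Take a counterexample with $k\le3$ as large as possible. Let its hexagons be
$C=e_1\dots e_6$, directed as in Lemma~\ref{lem:hexagon}, and
$D=f_1\dots f_6$, where $f_i=w_iw_{i+1}$. Number the vertices so that $w_i=v_i$
exactly for $1\le i\le k+1$. Write
\[
e=e_1=f_1,\qquad a=e_6,\quad b=e_2,\qquad g=f_6,\quad h=f_2 .
\]
Thus $a,g$ meet $e$ at $v_1$, and $b,h$ meet it at $v_2$.

\smallskip
\emph{Step 1. The sets $L(aeb)$, $L(aeh)$, $L(geb)$, $L(geh)$ all lie on the
same side of $e$.}

If $k\ge2$, then $b=h$. Whichever of $a,g$ crosses $b$ later is a spur of the
other hexagon crossing a tail, and Lemma~\ref{lem:spur}(i) applies.

Let $k=1$. Color the regions of the drawing of $C$ with two colors, so that
neighbors differ. Since $e$ has three crossings in $C$, the corners of
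$L=L(aeb)$ at $v_1$ and $v_2$ get different colors. The path $f_2\dots f_6$
crosses $C$ an even number of times, namely $4+6+6+6+4$. Hence exactly one of
$g,h$ starts inside $L$. The direction of $C$ plays no role in this step, so we
may assume that $g$ does, and that $L$ is on the left of $e$. By $(*)$, so is
$L(geb)$.

Suppose that $L(aeh)$ is on the right. By Lemma~\ref{lem:spur}(i), $h$ crosses
$a$ on the loop of $aeb$, and so enters $L$. Let $z$ be the crossing of $g$ and
$h$. We follow $g$ and $h$ away from $e$.
\begin{itemize}
\item If $z\in L$, then $g$ meets $h$ before $b$. Since $h$ starts outside
$L(geb)$, the set $L(geh)$ is on the right by $(*)$. But the spur $b$ of $D$
crosses the tail of $g$ in $geh$, so Lemma~\ref{lem:spur}(i) puts $L(geh)$ on
the left, with $L(geb)$.
\item If $z\notin L$, then $h$ meets $g$ before $a$. Since $g$ starts outside
$L(aeh)$, the set $L(geh)$ is on the left by $(*)$. But the spur $a$ of $D$
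crosses the tail of $h$ in $geh$, so Lemma~\ref{lem:spur}(i) puts $L(geh)$ on
the right, with $L(aeh)$.
\end{itemize}
Both cases are impossible, so $L(aeh)$ is on the left. Finally, the coloring
argument for $D$ shows that one of $a,b$ starts inside $L(geh)$. By $(*)$, this
set is on the left as well.

\smallskip
\emph{Step 2. The hexagon $D$ is directed as in Lemma~\ref{lem:hexagon}, the
spur $a$ meets $f_2$ before $f_3$, and the spur $g$ meets $e_2$ before $e_3$.}

Consider the walk $e_4e_5aehf_3f_4$. Any five consecutive edges of it form a
path. Consecutive loops of a hexagon lie on opposite sides, by
Lemmas~\ref{lem:hexagon} and \ref{lem:path}(i). By Step 1, the same is true
along this walk. Its first four edges form a forward path, so by
Lemma~\ref{lem:path}(ii) any four consecutive edges do. For $f_1f_2f_3f_4$ this
gives the first claim, and for $af_1f_2f_3$ the second. The third follows by
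exchanging $C$ and $D$.

\smallskip
\emph{Step 3. After exchanging $C$ and $D$ if necessary, $L(e_5ag)$ contains no
vertex.}

Since $L(aeb)$ and $L(geh)$ lie on the same side of $e$, either $a$ starts
outside $L(geh)$ or $g$ starts outside $L(aeb)$. We may assume the former. By
Lemma~\ref{lem:spur}(ii), $L(e_5ag)$ contains no vertex of $C$, and $L(agf_5)$
contains no vertex of $D$. Both occupy the angle between $a$ and $g$ that
avoids $e$. Hence the path $e_5agf_5$ is neutral, and $f_5$ cuts $L(e_5ag)$
into a part of $L(agf_5)$ and a triangle $K$ with corner $v_6$.

It remains to show that $K$ contains no vertex of $D$. Let $T$ be the triangle
$T_6$ of $D$, which has its sides on $f_5$, $g$ and $f_3$. By
Lemma~\ref{lem:spur}(ii), $a$ crosses $f_5$ into $T$ and stays there until it
ends at $v_6$. The side of $K$ on $f_5$ lies between this crossing and $w_6$,
so it is on the boundary of $T$. The third side of $K$, the final part of
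$e_5$, therefore begins by entering $T$, and it also ends in $T$. It cannot
cross $f_5$ or $g$ again, and it cannot cross $f_3$ twice, so it stays in $T$.
Thus $K\subseteq T$, as required.

\smallskip
\emph{Step 4. The common path can be extended.}

We use the edge removal operation of Cairns and Nikolayevsky
\cite[Lemma 3]{CN12}. Draw a new edge $e^*=v_5w_6$ that follows the tail of
$e_5$ in $e_5ag$ and then runs next to the tail of $g$, without crossing $g$.
Delete $e_5$, $a$ and $v_6$.

By Step 3, every edge outside $e_5ag$ starts and ends outside $L(e_5ag)$, so it
crosses the loop an even number of times. An edge disjoint from this path
crosses $a$. It therefore crosses one of $e_5,g$ on the loop and the other on
its tail, and so it crosses $e^*$ once. The edges $e_4$ and $f_5$ cross $a$ and
only one of $e_5,g$. They cross no tail, and each shares an endpoint with
$e^*$. Of the three edges of the path, $e$ crosses only $e_5$, and it must do
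so on the tail.

We have obtained a thrackle in which the hexagons $e_1e_2e_3e_4e^*g$ and $D$
share a path of $k+1$ edges. If $k<3$, this contradicts the choice of $k$. If
$k=3$, then $v_4v_5w_6w_5$ is a $4$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $G$ be a thrackle with $m>\frac{24}{17}n$ edges and with $n$ as small as
possible. Then $G$ is connected and has minimum degree at least $2$. Let it
have $f$ faces, of which $f_6$ have length $6$. The face boundaries sum to
zero, so Lemma~\ref{lem:surface} gives $f\ge m-n+1>2$. They are closed walks of
even length that never turn back, and $G$ has no $4$-cycle. Hence every face
has length at least $6$.

If Lemma~\ref{lem:split} applies to some faces $F,F'$, carry out the splitting
and disregard these faces. In either case, the remaining faces of length $6$
trace hexagons in a thrackle, and any two of these have a bipartite union. They
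are distinct, since two faces with the same six edges would make up all of
$\Sigma$. By Lemmas~\ref{lem:theta} and \ref{lem:two}, they are edge-disjoint.
Thus $f_6\le m/6+2$, and
\[
8(m-n+1)\le 8f\le 2m+2f_6\le\tfrac73m+4 .
\]
This gives $17m<24n$, a contradiction.
\end{proof}

The algorithm of \cite{FP11} also follows, with the same running time.

\begin{theorem}\label{thm:alg}
For $0<\eps\le1$, one can either prove that $t(n)\le(1+\eps)n$ for all $n$, or
find a counterexample to Conway's conjecture, in deterministic time
$e^{O((1/\eps^2)\ln(1/\eps))}$.
\end{theorem}

\begin{proof}
Let $c$ be the least even integer with $c\ge6/\eps$, and let $l=2c$. Test every
dumbbell with at most $M=4c$ edges, whatever the parities of its cycles. To do
so, try all orders of the crossings along the edges, and all cyclic orders at
the vertices and crossings that make the crossings proper. Euler's formula
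tells whether a given choice describes a drawing on the sphere. The total time
is $e^{O(M^2\ln M)}$.

A thrackleable dumbbell refutes the conjecture, so suppose that none is found.
Theorem~\ref{thm:main} then applies with $r=c$ and
$\sigma<1+2/c+1/r\le1+\eps/2$. For $n\ge9/\eps$ it gives $t(n)\le(1+\eps)n$.
For $n<9/\eps$, a graph with more than $n$ edges contains a dumbbell with at
most $n+1\le M$ edges, so $t(n)\le n$.
\end{proof}

\section{Concluding remarks}

The search in \cite{FP11} also excludes $\DB(6,6,0)$. We have not reproved this
fact, because our count does not need it: with $c=6$ and $l=-1$ it already
gives a smaller constant than \cite{FP11} obtains with $c=6$ and $l=0$.

The constant $\frac{24}{17}$ is weaker than the computer-assisted ones in
\cite{GX,FP19,Simon,Fil}. It would be interesting to know whether the method of
Lemma~\ref{lem:two} can replace any of the searches behind them. Edge removal
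has been used by Misereh and Nikolayevsky to exclude pairs of cycles in special
classes of drawings \cite{MN,MN2}, and the second of these papers also studies
paths attached to a hexagon. The main obstacle to going further is that we know
no analogue of Lemma~\ref{lem:spur} for longer even cycles.

\begin{thebibliography}{99}
\bibitem{CN00} G. Cairns and Y. Nikolayevsky, Bounds for generalized
thrackles, \emph{Discrete Comput. Geom.} 23 (2000), 191--206.
\bibitem{CN09} G. Cairns and Y. Nikolayevsky, Generalized thrackle drawings of
non-bipartite graphs, \emph{Discrete Comput. Geom.} 41 (2009), 119--134.
\bibitem{CN12} G. Cairns and Y. Nikolayevsky, Outerplanar thrackles,
\emph{Graphs Combin.} 28 (2012), 85--96.
\bibitem{Fil} I. Filkovi\'c, Conway's thrackle conjecture: an upper bound of
$5n/4$, arXiv:2612.01414 (2026).
\bibitem{FP11} R. Fulek and J. Pach, A computational approach to Conway's
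thrackle conjecture, \emph{Comput. Geom.} 44 (2011), 345--355;
arXiv:1002.3904.
\bibitem{FP19} R. Fulek and J. Pach, Thrackles: an improved upper bound,
\emph{Discrete Appl. Math.} 259 (2019), 226--231.
\bibitem{GX} L. Goddyn and Y. Xu, On the bounds of Conway's thrackles,
\emph{Discrete Comput. Geom.} 58 (2017), 410--416.
\bibitem{LPS} L. Lov\'asz, J. Pach and M. Szegedy, On Conway's thrackle
conjecture, \emph{Discrete Comput. Geom.} 18 (1997), 369--376.
\bibitem{MN} G. Misereh and Y. Nikolayevsky, Thrackles containing a standard
musquash, \emph{Australas. J. Combin.} 70 (2018), 168--184.
\bibitem{MN2} G. Misereh and Y. Nikolayevsky, Annular and pants thrackles,
\emph{Discrete Math. Theor. Comput. Sci.} 20:1 (2018), \#16.
\bibitem{Simon} D. G. Simon, Conway's thrackle conjecture: a new upper bound of
$4n/3$, arXiv:2610.31589 (2026).
\bibitem{Woodall} D. R. Woodall, Thrackles and deadlock, in
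\emph{Combinatorial Mathematics and its Applications}, Academic Press, 1971,
335--347.
\end{thebibliography}

\end{document}
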